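\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\pp}{\boldsymbol{p}}
\newcommand{\qq}{\boldsymbol{q}}
\newcommand{\hh}{\boldsymbol{h}}
\newcommand{\ee}{\boldsymbol{e}}
\newcommand{\enc}{\mathrm{Enc}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{A short proof of the redundancy bounds for\\ Hamming weight function-correcting codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function-correcting code (FCC) lets a receiver compute a prescribed function of a message in spite of $t$ errors. Ge, Xu, Zhang and Zhang showed that the Hamming weight function requires redundancy at least $4t-\frac43\sqrt{6t+2}+2$. For a sparse set of values of $t$, they nearly matched this bound by combining Gray codes with linear codes that meet the Griesmer bound. We give short, self-contained proofs of both results.
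\begin{enumerate}
\item For the Hamming weight function, we write down an FCC of redundancy $4t-s(t)$, where $s(t)$ is the binary digit sum of $t$. This is exactly their upper bound, and it now holds for every $t$. The proof uses only a parity count and a geometric series. Their lower bound follows from one Plotkin count and a completed square.
\item The same arguments apply to the Hamming weight distribution function. They remove an integrality assumption from the proof of the lower bound, and they give a corrected form of the upper bound.
\end{enumerate}
\end{abstract}

\section{Introduction}
\subsection{Background}
A receiver who wants only one attribute of a message may need far less redundancy than a receiver who wants all of it. Lenz, Bitar, Wachter-Zeh and Yaakobi~\cite{LBWY} made this precise as follows. We write $d$ for the Hamming distance and $\wt$ for the Hamming weight.

\begin{defn}[\cite{LBWY}]
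Fix positive integers $k,t$ and a function $f$ on $\Z_2^k$. A map $\enc(\uu)=(\uu,\pp(\uu))$ with $\pp(\uu)\in\Z_2^r$ is a \emph{function-correcting code} (FCC) for $f$, of \emph{redundancy} $r$, if
\[
d(\enc(\uu),\enc(\vv))\ge 2t+1\qquad\text{whenever } f(\uu)\ne f(\vv).
\]
The least possible $r$ is the \emph{optimal redundancy} $r_f(k,t)$.
\end{defn}

Two basic examples are $\wt$ itself and the \emph{Hamming weight distribution function} $\Delta_T(\uu)=\floor{\wt(\uu)/T}$, which sorts weights into bins of width $T$. Ge, Xu, Zhang and Zhang~\cite{GXZZ} obtained nearly matching bounds for both, and our aim is to prove those bounds more simply. Statements from~\cite{GXZZ} are quoted and numbered as in its arXiv version.

\medskip
\noindent\textbf{Notations.} Logarithms have base $2$. For an integer $n\ge0$, let $s(n)$ be the number of ones in its binary expansion. For $0\le i\le k$, put $\uu_i=(0^{k-i}1^i)\in\Z_2^k$.

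\subsection{Reformulation}
In terms of the appended vectors, the defining condition of an FCC reads
\begin{equation}\label{eq:fcc}
d(\pp(\uu),\pp(\vv))\ge 2t+1-d(\uu,\vv)\qquad\text{whenever } f(\uu)\ne f(\vv).
\end{equation}
As in~\cite{LBWY}, we use just two facts about the messages:
\begin{equation}\label{eq:msg}
d(\uu_i,\uu_j)=|i-j|\qquad\text{and}\qquad d(\uu,\vv)\ge|\wt(\uu)-\wt(\vv)|.
\end{equation}
For instance, applying~\eqref{eq:fcc} to $\uu_{T-1}$ and $\uu_T$ gives
\begin{equation}\label{eq:trivial}
r_{\Delta_T}(k,t)\ge 2t\qquad\text{if } k\ge T.
\end{equation}

\subsection{Known results}
Lenz et al.~\cite{LBWY} adapted the Plotkin bound~\cite{Plotkin} to requirements of the form~\eqref{eq:fcc} and deduced that $r_{\wt}(k,t)\ge\frac{10}{3}(t-1)$ for $k>t\ge5$. They achieved redundancy $(4+o(1))t$ in general, and $4t$ when a suitable Hadamard matrix exists. The main result of~\cite{GXZZ} sharpens both sides.

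\begin{theorem}[{\cite[Theorems 2.3 and 2.4]{GXZZ}}]\label{thm:known}
Let $k$ and $t$ be positive integers.
\begin{enumerate}
\item[\textup{(1)}] If $k>t\ge5$, then $r_{\wt}(k,t)\ge 4t-\frac43\sqrt{6t+2}+2$.
\item[\textup{(2)}] Put $z=2t+1$, $\ell=\ceil{\log z}$ and $p=s(2^\ell-z)$. If $2^\ell-z\le 2^{2\ell/3}$, then $r_{\wt}(k,t)\le 4t+p-\ell$. If $t+1$ is a power of two, then an explicit FCC achieves redundancy $4t-\ceil{\log t}$.
\end{enumerate}
\end{theorem}

The proof of (2) in~\cite{GXZZ} takes a linear code of minimum distance $2t+1$ in systematic form, orders its codewords so that their information parts follow a cyclic Gray code, and then deletes those parts. The stated redundancy comes from Belov-type codes, which meet the Griesmer bound and whose existence is quoted from the literature. They are the reason for the hypothesis on $z$, which only $O(X^{2/3})$ of the integers $t\le X$ satisfy. The Gray code method was later extended to more general groupings of weights by Rajput, Rajan, Freij-Hollanti and Hollanti~\cite{RRFH}. None of our proofs depends on the results of this subsection.

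\section{Our contributions}
\subsection{Hamming weight function}
We prove both parts of Theorem~\ref{thm:known} under weaker hypotheses.

\begin{theorem}\label{thm:lower}
If $t\ge1$ and $k>\sqrt{6t+2}$, then $r_{\wt}(k,t)\ge 4t-\frac43\sqrt{6t+2}+2$.
\end{theorem}

\begin{theorem}\label{thm:upper}
For all positive integers $k$ and $t$, there is an explicit FCC for $\wt$ of redundancy $4t-s(t)$.
\end{theorem}

Theorem~\ref{thm:lower} contains Theorem~\ref{thm:known}(1), since $(t+1)^2>6t+2$ for $t\ge5$. To compare the upper bounds, let $z\ge2$ and $\ell=\ceil{\log z}$. The numbers $2^\ell-z$ and $z-1$ add up to $2^\ell-1$, so their $\ell$ binary digits are complementary and
\begin{equation}\label{eq:digits}
s(2^\ell-z)-\ell=-s(z-1).
\end{equation}
With $z=2t+1$ this says that $4t+p-\ell=4t-s(t)$. Also $s(t)=\log(t+1)\ge\ceil{\log t}$ when $t+1$ is a power of two. Hence Theorem~\ref{thm:upper} contains Theorem~\ref{thm:known}(2).

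The main simplification is in Theorem~\ref{thm:upper}, which needs no Gray code, no systematic form and no Belov-type code. For each power $2^a$ in the binary expansion of $2t$, we append the simplex encoding of the weight modulo $2^{a+1}$. Such a block fails to separate two weights only if they are congruent modulo $2^{a+1}$. In that case the messages themselves are far enough apart to make up the loss.

The ingredients are classical. Hadamard and simplex codes already appear in~\cite{LBWY,GXZZ}. Placing Hadamard codes of different lengths side by side goes back to Levenshtein (see~\cite[Chapter~2]{MS}), and protecting the digits of a number unequally goes back to Masnick and Wolf~\cite{MW}. The new point, as far as we know, is that the different blocks may be given different periods at no cost.

\subsection{Hamming weight distribution}
Theorem~\ref{thm:lower} is the case $T=1$ of the next result, which is~\cite[Theorem~2.6]{GXZZ}.

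\begin{theorem}\label{thm:lowerT}
Let $k,t,T$ be positive integers with $T\le 3t+1$ and $k>\sqrt{T(6t-T+3)}$. Then
\[
r_{\Delta_T}(k,t)\ge 4t-\frac43\sqrt{T(6t-T+3)}+2.
\]
\end{theorem}

The statement in~\cite{GXZZ} does not restrict $T$, but its proof is set in the range $T\le2t$. Some restriction is needed, because at $T=6t+3$ the right-hand side is $4t+2$, while redundancy $2t$ suffices.

\begin{theorem}\label{thm:upperT}
Let $k,t,T$ be positive integers.
\begin{enumerate}
\item[\textup{(1)}] If $T\ge t+1$, then $r_{\Delta_T}(k,t)\le 2t$, with equality when $k\ge T$.
\item[\textup{(2)}] If $T\le t$ and $z=\ceil{(2t+1)/T}$, then
\[
r_{\Delta_T}(k,t)\le 4t+1-T-T\min\{s(z-1),s(z-2)\}.
\]
\end{enumerate}
Both upper bounds come from explicit codes.
\end{theorem}

Together, these theorems give $r_{\Delta_T}(k,t)=4t-o(t)$ whenever $T=o(t)$ and $k$ is as in Theorem~\ref{thm:lowerT}. Part (1) is~\cite[Theorem~2.7(1)]{GXZZ}. By~\eqref{eq:digits}, the bound stated in~\cite[Theorem~2.7(2)]{GXZZ} equals
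\begin{equation}\label{eq:claimed}
4t+1-T-T\,s(z-1),
\end{equation}
and it is asserted there when $2^\ell-z\le2^{2\ell/3}$, where $\ell=\ceil{\log z}$. If $z$ is odd, as it is whenever $T$ divides $2t+1$, then $s(z-2)\ge s(z-1)$. So part (2) gives~\eqref{eq:claimed} for every odd $z$, with no further hypothesis. If $z$ is even, our bound exceeds~\eqref{eq:claimed} by $T$, but in this case~\eqref{eq:claimed} can be false; see Example~\ref{ex:even}.

\medskip
\noindent\textbf{Structure of this paper.} Section~\ref{sec:lower} contains the lower bound and Section~\ref{sec:upper} the constructions. Section~\ref{sec:conclusion} comments on the gap between them.

\section{Lower bounds on redundancy: Proof of Theorem~\ref{thm:lowerT}}\label{sec:lower}
We use Plotkin's count in the form given in~\cite{LBWY}. The idea of applying it to about $\sqrt{6t/T}$ bins is from~\cite{GXZZ}. The proof there sums over every weight in these bins, optimizes the choice of bins by a shifting argument, and assumes that the number $x$ below is an integer. Taking one message from each of an odd number of consecutive bins avoids all three steps.

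\begin{proof}[Proof of Theorem~\ref{thm:lowerT}]
Define $x\ge1$ by $2t+1=T(x^2+1)/3$. Then $\sqrt{T(6t-T+3)}=xT<k$, and we must show that every FCC for $\Delta_T$ has redundancy $r\ge\frac{2T}{3}(x-1)^2$.

Suppose first that $x\ge5/2$, which always holds when $T=1$. Choose an odd $m\ge3$ with $|x-m-1|\le3/2$. Since $(m-1)T<xT<k$, we may set $\pp_i=\pp(\uu_{iT})$ for $0\le i<m$. As $m$ is odd, each coordinate separates at most $(m^2-1)/4$ pairs of these vectors. By~\eqref{eq:fcc},
\[
\frac{m^2-1}{4}\,r\ \ge\ \sum_{i<j}d(\pp_i,\pp_j)\ \ge\ \sum_{i<j}\bigl(2t+1-T(j-i)\bigr)\ =\ (2t+1)\binom m2-T\binom{m+1}{3}.
\]
Therefore
\[
r\ \ge\ \frac{2T}{3}\cdot\frac{m(x^2-m)}{m+1}\ =\ \frac{2T}{3}\left((x-1)^2+\frac{m-(x-m-1)^2}{m+1}\right)\ \ge\ \frac{2T}{3}(x-1)^2.
\]

If $1\le x<5/2$, then $x^2+1\ge3(x-1)^2$, and~\eqref{eq:trivial} gives $r\ge2t\ge\frac23(2t+1)\ge\frac{2T}{3}(x-1)^2$.
\end{proof}

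\section{Upper bounds on redundancy via binary expansions}\label{sec:upper}
\subsection{Basics}
For integers $a,i\ge0$, consider the last $a+1$ binary digits of $i$. Let $\hh_a(i)$ be the vector that lists, for each non-empty set of these positions, the sum modulo $2$ of the digits in that set. This is a word of the simplex code, and its length is $2^{a+1}-1$. We have
\begin{equation}\label{eq:simplex}
d(\hh_a(i),\hh_a(j))=2^a\qquad\text{if } i\not\equiv j \pmod{2^{a+1}}.
\end{equation}
Indeed, fix one of the $a+1$ positions at which $i$ and $j$ differ, and pair up all $2^{a+1}$ sets by adding or removing that position. Exactly one set in each pair gives different sums for $i$ and $j$, and it is never the empty set.

\subsection{One block for each binary digit: Proof of Theorem~\ref{thm:upper}}
Given $n\ge0$, write $n=\sum_{a\in A}2^a$ as a sum of distinct powers of two, and define the concatenation
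\[
\qq_n(i)=\bigl(\hh_a(i)\bigr)_{a\in A}.
\]

\begin{lemma}\label{lem:key}
The vectors $\qq_n(0),\qq_n(1),\dots$ have length $2n-s(n)$, and
\[
d(\qq_n(i),\qq_n(j))\ge n+1-|i-j|\qquad\text{for all } i\ne j.
\]
\end{lemma}

\begin{proof}
The length is $\sum_{a\in A}(2^{a+1}-1)=2n-s(n)$. Let $2^v$ be the largest power of two dividing $i-j$. By~\eqref{eq:simplex}, each block with $a\ge v$ contributes $2^a$ to the distance. Hence
\[
d(\qq_n(i),\qq_n(j))\ \ge\ n-\sum_{a=0}^{v-1}2^a\ =\ n+1-2^v\ \ge\ n+1-|i-j|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $\pp(\uu)=\qq_{2t}(\wt(\uu))$, which has length $4t-s(2t)=4t-s(t)$. Lemma~\ref{lem:key} and~\eqref{eq:msg} give~\eqref{eq:fcc}.
\end{proof}

This completes the proof of Theorem~\ref{thm:known}.

\begin{exam}
Let $t=3$, so that $2t=2+4$. If the weight of the message ends in the binary digits $\gamma\beta\alpha$, we append the ten bits
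\[
(\alpha,\ \beta,\ \alpha+\beta\ \mid\ \alpha,\ \beta,\ \alpha+\beta,\ \gamma,\ \alpha+\gamma,\ \beta+\gamma,\ \alpha+\beta+\gamma).
\]
When two weights differ by $1,2,3,5$ or $6$, these bits contribute distance $6$. When they differ by $4$, the first block fails and the contribution is $4$. The total distance is always at least $7$.
\end{exam}

\subsection{Hamming weight distribution: Proof of Theorem~\ref{thm:upperT}}
We pass from weights to bins by the device of~\cite[Section~4.4]{GXZZ}: encode the index of the bin $T$ times, and record the position inside the bin in unary. Our only change is to let the $T$ encodings differ, which takes care of rounding.

\begin{lemma}\label{lem:bins}
If $n_1,\dots,n_T$ are non-negative integers with sum $2t+1-T$, then there is an explicit FCC for $\Delta_T$ of redundancy $4t+1-T-\sum_{c=1}^T s(n_c)$.
\end{lemma}

\begin{proof}
For $0\le i<T$, let $\ee_i=(0^{T-1-i}1^i)$. When $\wt(\uu)=aT+i$ with $0\le i<T$, put
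\[
\enc(\uu)=\bigl(\uu,\ \ee_i,\ \qq_{n_1}(a),\dots,\qq_{n_T}(a)\bigr).
\]
The redundancy is $T-1+\sum_c(2n_c-s(n_c))$, which is the stated value. Let $\wt(\vv)=bT+j$ with $b>a$ and $0\le j<T$. The first two parts of $\enc(\uu)$ and $\enc(\vv)$ differ in at least $(b-a)T+(j-i)+|j-i|\ge(b-a)T$ places. By Lemma~\ref{lem:key}, the remaining parts differ in at least $\sum_c\bigl(n_c+1-(b-a)\bigr)=2t+1-(b-a)T$ places.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upperT}]
(1) Apply Lemma~\ref{lem:bins} with $t'=T-1\ge t$ in place of $t$ and $(n_1,\dots,n_T)=(1,\dots,1,0)$. The resulting code has redundancy $2t'$, and codewords from different bins are at distance at least $2t'+1$. Now delete any $2(t'-t)$ of the redundancy coordinates. Equality for $k\ge T$ follows from~\eqref{eq:trivial}.

(2) Since $T(z-2)<2t+1-T\le T(z-1)$, we can apply Lemma~\ref{lem:bins} with every $n_c$ equal to $z-2$ or $z-1$.
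\end{proof}

\begin{exam}\label{ex:even}
Let $t=3$, $T=2$ and $k\ge4$. Then $z=4$ satisfies the hypothesis of~\cite[Theorem~2.7(2)]{GXZZ}, and~\eqref{eq:claimed} equals $7$. However, $\uu_1,\uu_2,\uu_4$ lie in different bins, so by~\eqref{eq:fcc} the three distances between their appended vectors add up to at least $6+5+4=15$. Each coordinate contributes at most $2$ to this sum, so the redundancy is at least $8$. Lemma~\ref{lem:bins} with $(n_1,n_2)=(3,2)$ attains $8$.
\end{exam}

\section{Concluding remarks}\label{sec:conclusion}
We have shown that
\[
4t-\frac43\sqrt{6t+2}+2\ \le\ r_{\wt}(k,t)\ \le\ 4t-s(t)
\]
for all $t\ge1$ and $k>\sqrt{6t+2}$. In particular, fewer than $4t$ redundant bits always suffice to protect the Hamming weight. The upper bound is not always sharp: for $t=2$ it gives $7$, whereas $r_{\wt}(k,2)=6$ for $k>2$ by~\cite{LBWY}. The inequality in Lemma~\ref{lem:key} is strict unless $|i-j|$ is a power of two, and it is natural to try to use this slack to bring the saving from $s(t)$ up to the order of $\sqrt t$.

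\end{document}
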